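\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title[Chorin's Projection Method in the Maximum Norm]{Chorin's Projection Method in the Maximum Norm and Rannacher's Conjecture on the Pressure Boundary Layer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 65M12; Secondary: 65M15, 35Q30, 76D05.}
\keywords{projection method, maximum norm stability, numerical boundary layer, pointwise error estimates, Lipschitz domains}

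\begin{document}

\begin{abstract}
Consider Chorin's projection method with time step $\tau$ for the Navier--Stokes equations with no-slip boundary condition in a bounded domain $\Omega\subset\R^d$, $d\in\{2,3\}$. For smooth $\Omega$ it is proved that, at positive times and as long as the exact solution stays bounded, the velocity converges with first order in the maximum norm, while the pressure error equals $-\sqrt\tau\,e^{-\dist(x,\partial\Omega)/\sqrt\tau}\partial_\nu p+O(\tau)$ uniformly up to the boundary. This establishes Rannacher's conjecture on the pressure boundary layer in a sharp form, for curved boundaries and without nonlocal compatibility conditions on the data. The proof rests on the stability of the method in the maximum norm. Although each step applies the Helmholtz projection, which is unbounded on $L^\infty$, this stability holds uniformly in $\tau$, without a logarithmic factor, and on every bounded Lipschitz domain.
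\end{abstract}

\maketitle

\section{Introduction}

The projection method of Chorin \cite{Cho68} and Temam \cite{Tem69} discretizes the incompressible Navier--Stokes equations in time by a convection-diffusion step followed by a Poisson equation for the pressure. Many splitting schemes in current use descend from it, see the survey \cite{GMS06}. The decoupling has a price: the discrete pressure $p^n$ satisfies a homogeneous Neumann condition, which the exact pressure $p$ does not. The classical error bounds of Shen \cite{She92}, Rannacher \cite{Ran92} and Prohl \cite{Pro97} are based on $L^2$. They are of order $\tau$ for the velocity and of order $\sqrt\tau$ for the pressure, $\tau$ being the time step. Rannacher \cite{Ran92} interpreted the method as a pressure stabilization and conjectured that the loss of accuracy is confined to an exponentially decaying boundary layer, that is,
\begin{equation}\label{eq:conj}
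|p^n(x)-p(x,n\tau)|\le C\big(\sqrt\tau\,e^{-c\,\delta(x)/\sqrt\tau}+\tau\big),\qquad \delta(x):=\dist(x,\partial\Omega).
\end{equation}

This layer has been studied by two methods. Prohl \cite{Pro97} investigated it by means of interior estimates of $L^2$-type. E and Liu \cite{EL95,EL02} used asymptotic expansions, determined the layer explicitly and proved error estimates in $L^\infty$. Their analysis is carried out in a channel with flat walls and for solutions which are smooth up to $t=0$. The latter property amounts to nonlocal compatibility conditions, which even smooth data violate in general, see \cite{HR82}. For the periodic case we refer to \cite{Cho69}, and for $L^2$-estimates for fully discrete schemes in bounded domains to \cite{FGN18,MS20}. To our knowledge, \eqref{eq:conj} has remained open for general smooth domains, and it has not been known whether the method is stable in the maximum norm when a wall is present.

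The present article answers both questions. If $\Omega$ is smooth and the initial velocity is bounded and lies in $H^1_0$, we prove that at positive times
\[
p^n(x)=p(x,n\tau)-\sqrt\tau\,e^{-\delta(x)/\sqrt\tau}\,\partial_\nu p(\bar x,n\tau)+O(\tau)
\]
uniformly in $x\in\Omega$, where $\bar x$ is a boundary point closest to $x$. Thus \eqref{eq:conj} holds with $c=1$, and the layer is really present unless $\partial_\nu p=0$.

The obstacle to a theory in the maximum norm is that $n$ steps of the linear scheme,
\[
E_n=\big((1-\tau\Delta)^{-1}\PP\big)^{n-1}(1-\tau\Delta)^{-1},
\]
contain the Helmholtz projection $\PP$ no less than $n-1$ times. This projection is unbounded on $L^\infty$ and does not commute with the Dirichlet Laplacian. We show that, in spite of this,
\[
\|E_na\|_{\infty}\le C\|a\|_{\infty},\qquad (n\tau)^{1/2}\|E_n\dv F\|_{\infty}\le C\|F\|_{\infty}
\]
for solenoidal $a$, all $n\geq 1$ and all $\tau\le1$, on every bounded Lipschitz domain. As a consequence the nonlinear scheme is stable in $L^\infty$ on a time interval of length $c\|a\|_\infty^{-2}$.

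For the Stokes semigroup, $L^\infty$-bounds are due to Abe and Giga \cite{AG13} and to Abe, Giga and Hieber \cite{AGH15}. Geng and Shen \cite{GS24} treated $C^1$ domains and planar Lipschitz domains. We use the Masuda--Stewart localization of the resolvent problem to balls of radius $\eta|\lambda|^{-1/2}$ with $\eta$ large, as do \cite{AGH15,GS24} and \cite{GGHHK20}. In the last of these papers it is combined, for the hydrostatic Stokes operator, with duality and with a gain from a thin boundary strip. From \cite{GS24} we take the observation that the pressure needs to be controlled only on average and only above the scale $|\lambda|^{-1/2}$. Our problem differs from these in that the velocity is not solenoidal, the pressure is not harmonic, and there is a second length scale $\sqrt\tau$. We bridge the two scales by a large-scale regularity argument of the kind used in homogenization \cite{AL87}.

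The plan of the article is as follows. Section~\ref{sec:pre} introduces the scheme and the notation, and Section~\ref{sec:main} contains the main results. An estimate for the pressure in Lipschitz domains is derived in Section~\ref{sec:pressure}. Sections~\ref{sec:stat} and~\ref{sec:res} treat the stationary problem and the resolvent problem associated with the scheme. In Section~\ref{sec:layer} we construct the boundary layer, and in Section~\ref{sec:proofs} we prove the main results.

\section{Preliminaries}\label{sec:pre}

Throughout, $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded, connected Lipschitz domain with outer normal $\nu$, and $\Omega(x,s):=\Omega\cap B(x,s)$. We call $\Omega$ smooth if its boundary is of class $C^\infty$. The norm of $L^q(\Omega)$ is $\|\cdot\|_q$, and functions in $H^1_0=H^1_0(\Omega)$ are extended by zero. Let $L^2_\sigma$ be the orthogonal complement of $\nabla H^1(\Omega)$ in $L^2(\Omega)^d$, let $\PP$ be the orthogonal projection onto it, and put $\QQ:=1-\PP$ and $L^\infty_\sigma:=L^\infty\cap L^2_\sigma$. We consider
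\begin{equation}\label{eq:NS}
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla p=f,\quad \dv u=0,\quad u|_{\partial\Omega}=0,\quad u(0)=a,
\end{equation}
with $\int_\Omega p=0$. Let
\[
0<\tau\le1,\qquad \eps:=\sqrt\tau,\qquad t_n:=n\tau .
\]
For $v\in L^2(\Omega)^d$ let $\Pi v\in H^1(\Omega)$ be the function of mean zero with $\QQ v=\tau\nabla\Pi v$. \emph{Chorin's method}, in its usual semi-implicit form, starts from $u^0=a$ and defines $v^n\in H^1_0\cap L^\infty$, $p^n$ and $u^n$ by
\begin{equation}\label{eq:scheme}
\begin{gathered}
\frac{v^n-u^{n-1}}{\tau}-\Delta v^n+(u^{n-1}\cdot\nabla)v^n=f(t_n),\\
p^n=\Pi v^n,\qquad u^n=v^n-\tau\nabla p^n=\PP v^n .
\end{gathered}
\end{equation}
Hence $\tau\Delta p^n=\dv v^n$ and $\partial_\nu p^n=0$. With $E_n\colon H^{-1}\to H^1_0$ as in the introduction, the linear scheme $\tau^{-1}(v^n-\PP v^{n-1})-\Delta v^n=g^n$ is solved by
\begin{equation}\label{eq:duhamel}
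v^n=E_n\PP v^0+\tau\sum_{j=1}^nE_{n+1-j}\,g^j .
\end{equation}

We write $A\lesssim B$ for $A\le CB$. Unless stated otherwise, $C$ depends only on $\Omega$ and on fixed exponents. It never depends on $\tau$.

Suppose that $b\in L^2_\sigma$ and that $w\in H^1_0\cap L^\infty$ is supported in a ball of radius $s$ and solves $\mu w-\Delta w+b\cdot\nabla w=g+\dv G$ in $\Omega$ with $\mu\ge0$. The drift drops out upon testing with $(\pm w-k)_+$. Since $2>d/2$, Stampacchia's truncation argument gives
\begin{equation}\label{eq:stamp}
\|w\|_\infty\lesssim s^{2-d/2}\|g\|_2+s\|G\|_\infty .
\end{equation}
If $b$ is bounded, the boundedness of $w$ need not be assumed. Approximating $u^{n-1}$ in $L^2$ by smooth solenoidal fields and using \eqref{eq:stamp}, one finds that $v^n$ exists if $f(t_n)$ is bounded. It is unique by the energy identity.

For $s>0$ we use the averaged norms and mean oscillations
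\begin{gather*}
[w]_{s,q}:=\sup_{x\in\overline\Omega}s^{-d/q}\|w\|_{L^q(\Omega(x,s))},\qquad [w]_s:=[w]_{s,2},\\
\osc_sp:=\sup_{x\in\overline\Omega}\inf_c s^{-d/2}\|p-c\|_{L^2(\Omega(x,s))},\qquad
O_s(v):=\sup_{x\in\overline\Omega}\inf_cs^{-d/2}\|v-c\|_{L^2(B(x,s))},
\end{gather*}
the last one for $v\in H^1_0$. For $s\le s'$, $q\geq2$ and $v\in H^1_0$ one has
\begin{gather*}
[w]_{s'}\lesssim[w]_s\le(s'/s)^{d/2}[w]_{s'},\qquad [w]_s\lesssim s^{-d/q}\|w\|_q,\\
[v]_{s,6}\lesssim[v]_s+s[\nabla v]_s,\qquad O_s(v)\lesssim s[\nabla v]_s .
\end{gather*}
These inequalities will be used without comment. For $B=B(x,s)$, $x\in\overline\Omega$, let $v_B$ be the mean of $v$ over $B$ if $B\subset\Omega$, and $v_B:=0$ otherwise. In the second case $v$ vanishes on a fixed fraction of $B(x,2s)$. So in both cases
\begin{equation}\label{eq:vB}
\|v-v_B\|_{L^2(B)}\lesssim s^{d/2}O_{2s}(v).
\end{equation}

For $x\in\overline\Omega$ and $s>0$ there is a domain $U(x,s)$ with $\Omega(x,s)\subset U(x,s)\subset\Omega(x,Cs)$ on which every $h\in L^2$ of mean zero can be written as
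\begin{equation}\label{eq:bog}
h=\dv W,\qquad W\in H^1_0(U(x,s)),\qquad \|\nabla W\|_2+s^{-1}\|W\|_2\lesssim\|h\|_2 .
\end{equation}
Indeed, one takes a ball, the part of a coordinate cylinder lying in $\Omega$, or $\Omega$ itself, and applies Bogovski\u\i's theorem \cite[Section III.3]{Gal11}. By duality,
\begin{equation}\label{eq:necas}
\osc_sp\lesssim[G]_s+s[g]_s\qquad\text{whenever }\nabla p=\dv G+g .
\end{equation}

Finally, we recall the $L^q$-theory of the stationary Stokes system. See \cite{BS95,MW12} for Lipschitz domains and \cite[Chapter IV]{Gal11} for smooth ones.

\begin{proposition}\label{prop:stokes}
There is $q>d$ with the following property. If $2\le\ell\le q$, $G,h\in L^\ell$ and $\int_\Omega h=0$, then the solution $(w,\varpi)\in H^1_0\times L^2$ of $-\Delta w+\nabla\varpi=\dv G$, $\dv w=h$, $\int_\Omega\varpi=0$ satisfies
\[
\|\nabla w\|_\ell+\|\varpi\|_\ell\lesssim\|G\|_\ell+\|h\|_\ell .
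\]
If $\Omega$ is smooth, every $q\in(d,\infty)$ is admissible.
\end{proposition}

\section{Main results}\label{sec:main}

We first state the pointwise error expansion, then the stability of the nonlinear scheme, and last the linear estimates on which both rest. For $x\in\Omega$ let $\bar x\in\partial\Omega$ be any point with $|x-\bar x|=\delta(x)$, and put
\[
L_\tau(x,t):=-\sqrt\tau\,e^{-\delta(x)/\sqrt\tau}\,\partial_\nu p(\bar x,t),\qquad \bar\nu(x):=\nu(\bar x).
\]

\begin{theorem}\label{thm:main}
Let $\Omega$ be smooth, $a\in L^\infty_\sigma\cap H^1_0$ and $f\in C^\infty(\overline\Omega\times[0,T])$. Let $u$ be a Leray--Hopf solution of \eqref{eq:NS} which is bounded on $\Omega\times(0,T)$. Then for every $t_*\in(0,T)$ there are $C,\tau_0>0$ such that for $\tau\le\tau_0$ and $t_*\le t_n\le T$
\begin{align*}
\tag{i}\|v^n-u(t_n)\|_\infty+\|u^n-u(t_n)\|_\infty&\le C\tau,\\
\tag{ii}\|p^n-p(t_n)-L_\tau(t_n)\|_\infty&\le C\tau,\\
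\tag{iii}\|\nabla v^n-\nabla u(t_n)-L_\tau(t_n)\,\bar\nu\otimes\bar\nu\|_\infty&\le C\tau .
\end{align*}
\end{theorem}

Estimate (ii), together with the trace and the antisymmetric part of (iii), yields the following.

\begin{corollary}\label{cor:main}
In the situation of Theorem~\ref{thm:main}:
\begin{itemize}
\item[a)] Rannacher's estimate \eqref{eq:conj} holds with $c=1$ for all $x\in\Omega$.
\item[b)] $\|p^n-p(t_n)\|_\infty=\sqrt\tau\,\|\partial_\nu p(t_n)\|_{L^\infty(\partial\Omega)}+O(\tau)$.
\item[c)] $\|p^n-\dv v^n-p(t_n)\|_\infty+\|\operatorname{curl}v^n-\operatorname{curl}u(t_n)\|_\infty\le C\tau$.
\end{itemize}
\end{corollary}

\begin{theorem}\label{thm:stab}
Let $\Omega$ be a bounded Lipschitz domain. There are $c_0,C_0>0$, depending only on $\Omega$, with the following property. If $a\in L^\infty_\sigma$, $\|a\|_\infty\le K$ and $\sup_t\|f(t)\|_\infty\le K^2$, then for every $\tau\in(0,1]$
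\[
\|v^n\|_\infty+[u^n]_{\eps}\le C_0K\qquad\text{whenever }\tau\le t_n\le c_0K^{-2}.
\]
If $\Omega$ is smooth, then also $\|u^n\|_\infty\le C_0K$ for these $n$.
\end{theorem}

For $v\in H^1_0$ put $\mathcal N(v):=[v]_\eps+[\PP v]_\eps+\eps[\nabla v]_\eps$.

\begin{theorem}\label{thm:linear}
Let $\Omega$ be a bounded Lipschitz domain. There is $C$, depending only on $\Omega$, such that the following holds for all $\tau\in(0,1]$, $n\ge1$ and $a\in L^\infty_\sigma$.
\begin{itemize}
\item[a)] $\|E_na\|_\infty+n\|E_{n+1}a-E_na\|_\infty\le C\|a\|_\infty$ and $\|E_n\dv F\|_\infty\le Ct_n^{-1/2}\|F\|_\infty$.
\item[b)] $\mathcal N(E_na)\le C\|a\|_\infty$ and $\mathcal N(E_n\dv F)\le Ct_n^{-1/2}[F]_\eps$.
\item[c)] If $\Omega$ is smooth and $g\in L^\infty(\Omega)^d$, then
\[
\|\nabla E_ng\|_\infty\le Ct_n^{-5/8}\|g\|_\infty,\qquad
\|\Pi E_ng\|_\infty\le C\big(t_n^{-7/8}+\tau^{-1}\mathbf 1_{\{n=1\}}\big)\|g\|_\infty .
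\]
\end{itemize}
\end{theorem}

\begin{remarks}
a) The results concern the scheme which is discrete in time and continuous in space. The constant in Theorem~\ref{thm:main} depends on $t_*$, and the initial layer is not described. The correction of $p^n$ by $\dv v^n$ in Corollary~\ref{cor:main}~c) is familiar from the rotational form of projection methods, see \cite{GMS06}.

b) On a Lipschitz domain $u^n=\PP v^n$ need not be bounded. This is why Theorem~\ref{thm:stab} controls only its averages at the scale $\sqrt\tau$. The exponents in Theorem~\ref{thm:linear}~c) are not optimized.

c) In \cite[Remark 1.2]{GS24} it is inferred from Deuring's example \cite{Deu01} that the $L^\infty_\sigma$-estimate for the Stokes resolvent fails on general Lipschitz domains in $\R^3$. This would conflict with our estimates as $\tau\to0$. However, the estimate whose failure is quoted there is $|\lambda|\|w\|_q\le C\|g\|_q$ for \emph{arbitrary} $g\in L^q$. To pass from solenoidal to arbitrary data one needs $\PP$ to be bounded on $L^q$, and on general Lipschitz domains this is false for large $q$, see \cite{FMM98}. Our estimates are for solenoidal $a$ and do not imply the estimate for arbitrary data. Theorem~\ref{thm:main} uses only the case of smooth domains.

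d) The strategy is as follows. Cauchy's formula reduces Theorem~\ref{thm:linear} to the problem $\lambda\PP v+\tau^{-1}\QQ v-\Delta v=g$. We estimate its solution first on average at the scale $|\lambda|^{-1/2}$, then at all scales down to $\sqrt\tau$ by comparison with the Stokes system, and finally below $\sqrt\tau$, where velocity and pressure decouple. For Theorem~\ref{thm:main} we subtract an approximate solution which satisfies the projection step exactly. A weight in time then turns an $L^2$-error bound into a pointwise one.
\end{remarks}

\section{A pressure estimate in Lipschitz domains}\label{sec:pressure}

We estimate the pressure by duality, and begin with the dual problem.

\begin{lemma}\label{lem:neumann}
There is $\alpha>0$ with the following property. Let $x_0\in\overline\Omega$ and $0<R\le1$. Let $g$ be real-valued and supported in $\Omega(x_0,R)$, with $\int g=0$ and $\|g\|_2=1$. Let $\varphi\in H^1(\Omega)$ be a weak solution of $\Delta\varphi=g$, $\partial_\nu\varphi=0$. Then:
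\begin{itemize}
\item[a)] $\|\nabla\varphi\|_2\lesssim R$, and $\|\nabla\varphi\|_{L^2(\Omega\setminus B(x_0,\rho))}\lesssim R\,(R/\rho)^{d/2-1+\alpha}$ for $\rho\ge R$.
\item[b)] For $x\in\overline\Omega$, $0<\rho\le1+\operatorname{diam}\Omega$ and $s>0$,
\[
\int_{\Omega(x,\rho)\cap\{\delta<s\}}|\nabla\varphi|^2\lesssim\frac s\rho\int_{\Omega(x,2\rho)}\big(|\nabla\varphi|^2+\rho^2g^2\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
a) The first bound follows from Poincar\'e's inequality on $U(x_0,R)$. For the second we may therefore assume that $\rho/R$ is large. Let $I$ be the norm to be estimated, and let $\psi\in H^1(\Omega)$ satisfy $\int_\Omega\nabla\psi\cdot\nabla\chi=\int_{\Omega\setminus B(x_0,\rho)}\nabla\varphi\cdot\nabla\chi$ for all $\chi\in H^1(\Omega)$. Then $\|\nabla\psi\|_2\le I$, and $\psi$ solves the homogeneous Neumann problem in $\Omega(x_0,\rho)$. The De Giorgi--Nash estimate \cite[Chapter 8]{GT01}, applied after a bi-Lipschitz flattening and an even reflection, bounds the oscillation of $\psi$ on $\Omega(x_0,R)$ by $C(R/\rho)^\alpha\rho^{1-d/2}I$. Hence
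\[
I^2=\int_\Omega\nabla\psi\cdot\nabla\varphi=-\int_\Omega g\psi\lesssim R^{d/2}(R/\rho)^\alpha\rho^{1-d/2}I .
\]

b) We use an inner variation, in the spirit of Savar\'e \cite{Sav98}. The claim is trivial unless $s/\rho$ is small. By a covering argument we may assume that $x\in\partial\Omega$ and that in $B(x,2\rho)$ the domain is given by $y_d>\gamma(y')$ with $\gamma$ Lipschitz. Take $\zeta\in C_c^\infty(B(x,2\rho);[0,1])$ with $\zeta=1$ on $B(x,3\rho/2)$ and $|\nabla\zeta|\lesssim1/\rho$. Put $t:=(1+\operatorname{Lip}\gamma)s$ and $\Phi(y):=y+t\zeta(y)e_d$. This is a diffeomorphism with $D\Phi=1+O(t/\rho)$ which maps $\Omega$ into itself, and $\Omega\setminus\Phi(\Omega)$ contains $\Omega(x,\rho)\cap\{\delta<s\}$. Moreover $\|\varphi\circ\Phi-\varphi\|_2\lesssim t\|\nabla\varphi\|_{L^2(\Omega(x,2\rho))}$. Since $\varphi$ minimizes $\mathcal J(\psi)=\int_\Omega(\frac12|\nabla\psi|^2+g\psi)$ over $H^1(\Omega)$, a change of variables gives
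\[
0\le\mathcal J(\varphi\circ\Phi)-\mathcal J(\varphi)\le-\frac12\int_{\Omega\setminus\Phi(\Omega)}|\nabla\varphi|^2+C\,\frac t\rho\int_{\Omega(x,2\rho)}\big(|\nabla\varphi|^2+\rho^2g^2\big).\qedhere
\]
\end{proof}

By \eqref{eq:necas}, the next estimate holds for any $b$ with the factor $R/r$. The point is that for solenoidal $b$ a smaller power suffices.

\begin{proposition}\label{prop:pressure}
Let $p,G\in L^2$, $b\in L^2_\sigma$ and $\nabla p=\dv G+b$ in $\Omega$. Then
\[
\osc_Rp\lesssim(R/r)^{1/2}\big([G]_R+r[b]_R\big),\qquad0<r\le R\le1 .
\]
\end{proposition}

\begin{proof}
Let $x_0,g,\varphi$ be as in Lemma~\ref{lem:neumann}. We have to bound $R^{-d/2}|\int pg|$.

\textbf{Step 1:} \textit{A test field.} Let $\{x_j\}$ be a maximal $r$-separated subset of $\partial\Omega$. Choose $\zeta_j\in C_c^\infty(B(x_j,3r);[0,1])$ with $|\nabla\zeta_j|\lesssim1/r$ such that $\chi:=\sum_j\zeta_j$ equals $1$ on $\{\delta\le r\}$. By the Neumann condition, $\dv(\zeta_j\nabla\varphi)=\zeta_jg+\nabla\zeta_j\cdot\nabla\varphi$ has mean zero. Write it as $\dv W_j$ with $W_j\in H^1_0(U(x_j,3r))$ as in \eqref{eq:bog}. Then
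\[
W:=(1-\chi)\nabla\varphi+\sum_jW_j
\]
belongs to $H^1_0$ and satisfies $\dv W=g$. As $b\perp\nabla\varphi$, we get
\[
\int pg=\int G:\nabla W-\int b\cdot(W-\nabla\varphi).
\]
Set $\Theta:=|g|+r^{-1}|\nabla\varphi|\mathbf 1_{\{\delta<3r\}}+|\nabla^2\varphi|\mathbf 1_{\{\delta\ge r\}}$ in $\Omega$ and $\Theta:=0$ outside, and divide $\R^d$ into cubes $Q$ of side $R$. The sets $U(x_j,3r)$ have bounded overlap and diameter $O(R)$. Hence the norms of $\nabla W$ and of $r^{-1}(W-\nabla\varphi)$ in $L^2(Q\cap\Omega)$ are bounded by a constant times the $L^2$-norm of $\Theta$ on a fixed dilate of $Q$. It follows that
\begin{equation}\label{eq:dual}
R^{-d/2}\Big|\int pg\Big|\lesssim\big([G]_R+r[b]_R\big)\sum_Q\|\Theta\|_{L^2(Q)} .
\end{equation}

\textbf{Step 2:} \textit{Summation.} Let $A_0:=\Omega(x_0,R)$ and $A_k:=\Omega(x_0,2^kR)\setminus B(x_0,2^{k-1}R)$ for $k\ge1$. Fix $k$ with $A_k\neq\emptyset$, put $\rho:=2^kR$, and split $A_k$ into the sets
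\[
A_{k,s}:=\{x\in A_k:s\le\min(\max(\delta(x),r),\rho)<2s\},\qquad s\in\{r,2r,4r,\dots\},\ s\le\rho .
\]
On $A_{k,s}$ the second term of $\Theta$ vanishes unless $s<3r$, and the third term vanishes where $\delta<s$. Let $A_k'$ be the $\rho/8$-neighbourhood of $A_k$ in $\Omega$. Let $S:=\{\delta<4s\}$ if $2s\le\rho$, and $S:=\Omega$ otherwise. We apply the interior $H^2$-estimate on balls of radius $s/16$, then Lemma~\ref{lem:neumann}~b) on balls of radius $\rho/16$ if $2s\le\rho$, and then Lemma~\ref{lem:neumann}~a). For $k\ge2$ all balls involved lie outside $B(x_0,\rho/4)$, so that $g$ does not contribute. We obtain, for all $k\geq0$,
\[
\int_{A_{k,s}}\Theta^2\lesssim s^{-2}\int_{A_k'\cap S}|\nabla\varphi|^2+\int_{A_k'}g^2\lesssim\frac{R^2}{s\rho}\,2^{-k(d-2+2\alpha)}=\frac Rs\,2^{-k(d-1+2\alpha)} .
\]
The set $A_{k,s}$ meets at most $C(1+s/R)2^{k(d-1)}$ of the cubes. By the Cauchy--Schwarz inequality,
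\[
\sum_Q\|\Theta\|_{L^2(Q)}\lesssim\sum_{k\geq0}\sum_s(1+R/s)^{1/2}2^{-k\alpha}\lesssim\sum_{k\geq0}\big((R/r)^{1/2}+k\big)2^{-k\alpha}\lesssim(R/r)^{1/2}.
\]
In view of \eqref{eq:dual}, the proof is complete.
\end{proof}

\section{Linear estimates for the stationary problem}\label{sec:stat}

Let $g,F,H\in L^2$, and let $(v,p)\in H^1_0\times H^1$ satisfy
\begin{equation}\label{eq:stat}
-\Delta v+\nabla p=g+\dv F,\qquad v-y\in L^2_\sigma,\qquad y:=\tau\nabla p+\eps H .
\end{equation}
We may assume that all functions are real. Put
\[
m(s):=[\nabla v]_s+\eps[\nabla p]_s,\qquad D(s):=[F]_s+[H]_s+s[g]_s,\qquad M(s):=m(s)+D(s).
\]
Then $[y]_s\le\eps M(s)$, and $\osc_sp\lesssim M(s)$ by \eqref{eq:necas}. Let $q$ be as in Proposition~\ref{prop:stokes}.

\begin{lemma}\label{lem:cacc}
There is $K_0$ such that $m(s)\lesssim s^{-1}O_{4s}(v)+D(s)$ for $s\ge K_0\eps$.
\end{lemma}

\begin{proof}
Let $B=B(x,2s)$, and let $\zeta\in C_c^\infty(B)$ be a standard cut-off function equal to $1$ on $B(x,s)$. Put $\tilde v:=v-v_B$, and let $\tilde p$ be $p$ minus its mean over $\Omega\cap B$. We have $\int(\tilde v-y)\cdot\nabla(\zeta^2\tilde p)=0$, because $v_B\neq0$ only if $B\subset\Omega$. Therefore
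\[
\int\zeta^2\nabla p\cdot\tilde v=\tau\int\zeta^2|\nabla p|^2+\eps\int\zeta^2H\cdot\nabla p-\int\tilde p\,(\tilde v-y)\cdot\nabla\zeta^2 .
\]
We test \eqref{eq:stat} with $\zeta^2\tilde v\in H^1_0$, insert this identity, use \eqref{eq:vB} and take the supremum over $x$. The result is
\[
m(s)^2\lesssim M(s)\,s^{-1}O_{4s}(v)+m(s)D(s)+(\eps/s)M(s)^2 ,
\]
which implies the claim if $\eps/s$ is small.
\end{proof}

\begin{lemma}\label{lem:compare}
There is $\kappa>0$ such that for $\eps\le s\le1$ and $0<\theta\le1/8$
\[
(\theta s)^{-1}O_{4\theta s}(v)\lesssim\big(\theta^{-d/q}+\theta^{-1-d/2}(\eps/s)^\kappa\big)M(s)+\theta^{-d/2}D(s).
\]
\end{lemma}

\begin{proof}
Fix $B=B(x,s)$ with $x\in\overline\Omega$, and write $M=M(s)$, $D=D(s)$ and $\ell:=\min(q,4)$. Integrating $g\mathbf 1_{\Omega\cap B}$ in one coordinate direction, we find $F'$ supported in $B$ with $\dv F'=g+\dv F$ in $\Omega\cap B$ and $\|F'\|_2\lesssim s^{d/2}D$. Let $\zeta\in C_c^\infty(B(x,2s))$ be a cut-off function equal to $1$ on $B$, and put
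\[
h:=\dv(\zeta y)=\zeta\dv v+y\cdot\nabla\zeta .
\]
Then $\int h=\int(y-v)\cdot\nabla\zeta=0$ and $\|h\|_2\lesssim s^{d/2}M$. Let $(v_1,p_1)$ and $(v_2,p_2)$ be the solutions from Proposition~\ref{prop:stokes} for the data $(F',0)$ and $(0,h)$, and put $(v_3,p_3):=(v-v_1-v_2,\,p-p_1-p_2)$. Since $\|\nabla v_1\|_2\lesssim s^{d/2}D$, Poincar\'e's inequality shows that $v_1$ contributes at most $C\theta^{-d/2}D$ to the quantity to be estimated.

\textbf{Step 1:} \textit{The part $v_2$.} Let $\psi\in L^2(B)^d$ have mean zero and norm one. Write $\psi=\dv G$ with $G\in H^1_0(B)$ and $\|\nabla G\|_{L^2(B)}\lesssim1$, and let $(w,\varpi)$ be the Stokes solution in $\Omega$ for the data $(G,0)$. By Sobolev's inequality and Proposition~\ref{prop:stokes},
\[
\|\varpi\|_2\lesssim s,\qquad\|\varpi\|_\ell\lesssim s^{1-d/2+d/\ell}.
\]
Testing the equation for $w$ with $v_2$ and the one for $v_2$ with $w$ gives $\int_Bv_2\cdot\psi=-\int\varpi h$. Put $\rho:=(\eps s)^{1/2}\le s$, and let $\chi$ be a cut-off function with $\chi=0$ on $\{\delta\le\rho\}$, $\chi=1$ on $\{\delta\ge2\rho\}$ and $|\nabla\chi|\le1/\rho$. As $\Delta\varpi=\dv\psi$ in $\Omega$, Caccioppoli's inequality yields $\|\nabla(\chi\varpi)\|_2\lesssim s/\rho$. Hence
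\[
\Big|\int\chi\varpi h\Big|=\Big|\int\zeta y\cdot\nabla(\chi\varpi)\Big|\lesssim s^{1+d/2}(\eps/s)^{1/2}M .
\]
The function $(1-\chi)h$ is supported in a set of measure $O(\rho s^{d-1})$. So H\"older's inequality gives $|\int(1-\chi)\varpi h|\lesssim s^{1+d/2}(\rho/s)^{1/2-1/\ell}M$. With $\kappa:=\frac14-\frac1{2\ell}$ we conclude that
\[
\inf_c\|v_2-c\|_{L^2(B)}\lesssim s^{1+d/2}(\eps/s)^\kappa M .
\]
Thus $v_2$ contributes at most $C\theta^{-1-d/2}(\eps/s)^\kappa M$.

\textbf{Step 2:} \textit{The part $v_3$.} Let $\tilde v:=v_3-(v_3)_B$, and let $\tilde p$ be $p_3$ minus its mean over $\Omega\cap B$. This pair solves the homogeneous Stokes system in $\Omega\cap B$, and the norms of $s^{-1}\tilde v$, $\nabla\tilde v$ and $\tilde p$ in $L^2(\Omega\cap B)$ are $O(s^{d/2}M)$. For $\zeta'\in C_c^\infty(B)$ we have $\zeta'\tilde v\in H^1_0$ and
\[
-\Delta(\zeta'\tilde v)+\nabla(\zeta'\tilde p)=-2(\nabla\zeta'\cdot\nabla)\tilde v-\tilde v\Delta\zeta'+\tilde p\nabla\zeta',\qquad\dv(\zeta'\tilde v)=\tilde v\cdot\nabla\zeta' .
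\]
Let $(\ell_1,\ell_2)$ be $(2,\ell)$ or $(\ell,q)$, so that $\ell_2>2$ and $0\le1/\ell_1-1/\ell_2<1/d$. A function supported in $B$ of norm one in $L^{\ell_1}$ is the divergence of the gradient of its Newtonian potential, and this gradient has norm $O(s^{1-d/\ell_1+d/\ell_2})$ in $L^{\ell_2}$. We may thus apply Sobolev's inequality and Proposition~\ref{prop:stokes} twice, with nested cut-off functions. This gives $\|\nabla v_3\|_{L^q(B(x,s/2))}\lesssim s^{d/q}M$. By the inequalities of Poincar\'e and H\"older, $v_3$ contributes at most $C\theta^{-d/q}M$.
\end{proof}

\begin{proposition}\label{prop:morrey}
Let $d/q<\beta<1$ and $\eps\le\rho\le1$. Then
\[
\sup_{\eps\le s\le\rho}s^\beta m(s)\lesssim\rho^\beta m(\rho)+\sup_{\eps\le s\le\rho}s^\beta D(s).
\]
\end{proposition}

\begin{proof}
Combine Lemma~\ref{lem:cacc} at the scale $\theta s$ with Lemma~\ref{lem:compare}. Choosing first $\theta$ small and then $K\geq K_0/\theta$ large, we get
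\[
(\theta s)^\beta m(\theta s)\le\tfrac12s^\beta m(s)+Cs^\beta D(s),\qquad K\eps\le s\le1 .
\]
Iterate this along $s=\theta^j\rho$ as long as $s\ge K\eps$. Every $s\in[\eps,\rho]$ is comparable to $\rho$ or to one of the scales so reached.
\end{proof}

Below the scale $\eps$, scalar elliptic theory is sufficient.

\begin{lemma}\label{lem:small}
{\rm a)} Let $b\in L^2_\sigma$, and let $v\in H^1_0\cap L^\infty$ solve $-\Delta v+(b\cdot\nabla)v=g+\dv F$. Then
\[
\|v\|_\infty\lesssim[v]_\eps+\eps[\nabla v]_\eps+\tau[g]_\eps+\eps\|F\|_\infty+\eps[b]_\eps\|v\|_\infty .
\]
If $b=0$, it suffices that $v\in H^1_0$.

{\rm b)} Let $\Omega$ be smooth, let $v\in H^1_0$ solve $-\Delta v=g+\dv F$, and let $p=\Pi v$. Then
\[
\eps[\nabla p]_{\eps,6}\lesssim m(\eps),\qquad\eps\|\nabla p\|_\infty\lesssim m(\eps)+\eps[g]_{\eps,6}+[F]_{\eps,6}.
\]
If $F=0$, then also $\|\nabla v\|_\infty\lesssim m(\eps)+\eps[g]_{\eps,6}$.
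\end{lemma}

\begin{proof}
For a), apply \eqref{eq:stamp} to the components of $\zeta v$, where $\zeta$ is a cut-off function at the scale $\eps$. For b), note that the domains $\eps^{-1}\Omega$ are uniformly smooth. On them $v'(x):=v(\eps x)$ and $p'(x):=\eps p(\eps x)$ satisfy $\Delta p'=\dv v'$ and $\partial_\nu p'=0$. The local $H^2$-estimate for this Neumann problem and the embedding $H^1\subset L^6$ give the first bound. The local $W^{1,6}$-estimate for the Dirichlet problem for $v'$, followed by the local $W^{2,6}$-estimate for $p'$, gives the second. The local $W^{2,6}$-estimate for $v'$ gives the third. Terms of order zero are removed by \eqref{eq:vB} and \eqref{eq:necas}.
\end{proof}

\section{Linear estimates for the resolvent problem}\label{sec:res}

In this section
\[
\lambda\in\Sigma_\tau:=\{\lambda\in\C\setminus\{0\}:|\arg\lambda|\le3\pi/4,\ \tau|\lambda|\le3\},\qquad r:=\max\big(\eps,(1+|\lambda|)^{-1/2}\big).
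\]
Then $\eps\le r\le1$ and $|\lambda|r^2\le3$. If $r\le1/2$, then moreover $|\lambda|r^2\ge3/4$.

\begin{proposition}\label{prop:res}
Let $d/q<\beta<1$ and $a\in L^2_\sigma$, and let $(v,p)\in H^1_0\times H^1$ satisfy
\[
\lambda z-\Delta v+\nabla p=a+\dv F,\qquad z:=v-\tau\nabla p-\eps H\in L^2_\sigma .
\]
Assume that $r[a]_s+[F]_s+[H]_s\le(r/s)^\beta D_0$ for $\eps\le s\le r$. Then
\[
m(s)\lesssim(r/s)^\beta D_0\quad\text{for }\eps\le s\le r,\qquad[v]_\eps+[z]_\eps\lesssim rD_0 .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1:} \textit{The scale $r$.} We claim that
\begin{equation}\label{eq:scale-r}
r^{-1}[v]_r+m(r)\lesssim D_0 .
\end{equation}
Let $\eta\ge2$, $R:=\eta r$ and $X:=r^{-1}[z]_R+m(R)$, and suppose first that $R\le1$. Until $\eta$ is fixed, all constants are independent of it. We have $[v]_R\lesssim r(X+D_0)$. Proposition~\ref{prop:pressure} with $G=\nabla v+F$ and $b=a-\lambda z$ gives
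\[
\osc_Rp\lesssim\eta^{1/2}(X+D_0).
\]
Let $\zeta\in C_c^\infty(B(x,R))$ be a cut-off function equal to $1$ on $B(x,R/2)$. Since $z\in L^2_\sigma$, for any constant $c$
\[
J:=\int\zeta^2\nabla p\cdot\bar z=-\int(p-c)\,\bar z\cdot\nabla\zeta^2,\qquad\text{so that}\quad|J|\lesssim R^d\eta^{-1/2}X(X+D_0).
\]
Testing the equation with $\zeta^2\bar v$ and inserting $v=z+\tau\nabla p+\eps H$, we obtain
\begin{multline*}
\lambda\|\zeta z\|_2^2+\|\zeta\nabla v\|_2^2+\tau\|\zeta\nabla p\|_2^2=-J-\lambda\tau\bar J-\eps\int\zeta^2(\lambda z+\nabla p)\cdot\bar H\\
-\int\nabla v:(\bar v\otimes\nabla\zeta^2)+\int\zeta^2a\cdot\bar v-\int F:\nabla(\zeta^2\bar v).
\end{multline*}
As $|\arg\lambda|\le3\pi/4$, the modulus of the left-hand side is comparable to the sum of the moduli of its terms. Using $\tau|\lambda|\le3$ and $3/4\le|\lambda|r^2\le3$, and taking the supremum over $x$, we arrive at
\[
X^2\lesssim(\eta^{-1/2}X+D_0)(X+D_0).
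\]
Now fix $\eta$ so large that this implies $X\lesssim D_0$. Then \eqref{eq:scale-r} follows.

If $\eta r>1$, then $r$ is comparable to $1$. The same identity with $\zeta\equiv1$, for which $J=0$, and Poincar\'e's inequality give $\|\nabla v\|_2+\eps\|\nabla p\|_2\lesssim D_0$. So \eqref{eq:scale-r} holds in this case as well.

\textbf{Step 2:} \textit{Smaller scales.} Let $\eps\le s\le r$. By \eqref{eq:scale-r} we have $[v]_s\lesssim(r/s)^{d/6}[v]_{r,6}\lesssim(r/s)^{1/2}rD_0$, and therefore
\[
s|\lambda|[z]_s\lesssim D_0+(s/r)\big(m(s)+[H]_s\big).
\]
Thus $(v,p)$ solves \eqref{eq:stat} with $g=a-\lambda z$ and $D(s)\lesssim(r/s)^\beta D_0+(s/r)m(s)$. Apply Proposition~\ref{prop:morrey} with $\rho=cr$, where $c>0$ is so small that the last term can be absorbed. This proves the bound for $m(s)$ if $\eps\le s\le cr$. For $s\ge cr$ it follows from \eqref{eq:scale-r}.

Finally, comparing the means of $v$ over concentric dyadic balls, we get
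\[
[v]_\eps\lesssim[v]_r+\sum_{k\geq0,\ 2^k\eps\le r}2^k\eps\,m(2^k\eps)\lesssim rD_0,
\]
since $\beta<1$. Moreover $[z-v]_\eps\le\eps(m(\eps)+[H]_\eps)\lesssim rD_0$.
\end{proof}

For $\lambda\in\C\setminus(-\infty,0]$ and $g\in H^{-1}$, the Lax--Milgram lemma provides a unique solution $v=S(\lambda)g\in H^1_0$ of
\begin{equation}\label{eq:res}
\lambda\PP v+\tau^{-1}\QQ v-\Delta v=g ,
\end{equation}
and $S(\lambda)$ is holomorphic in $\lambda$. Note that $\tau^{-1}\QQ v=\nabla p$ for $p=\Pi v$.

\begin{corollary}\label{cor:res}
Let $\lambda\in\Sigma_\tau$, $a\in L^\infty_\sigma$ and $v=S(\lambda)(a+\dv F)$. Then
\[
\mathcal N(v)\lesssim|\lambda|^{-1}\|a\|_\infty+|\lambda|^{-1/2}[F]_\eps,\qquad\|v\|_\infty\lesssim|\lambda|^{-1}\|a\|_\infty+|\lambda|^{-1/2}\|F\|_\infty .
\]
\end{corollary}

\begin{proof}
The first bound is Proposition~\ref{prop:res} with $H=0$ and $D_0=C(r\|a\|_\infty+[F]_\eps)$. For the second, apply Lemma~\ref{lem:small}~a) with $b=0$ and $g=a-\lambda\PP v-\tau^{-1}\QQ v$, and note that $\tau[g]_\eps\lesssim\tau\|a\|_\infty+\mathcal N(v)$.
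\end{proof}

In smooth domains we also estimate the gradient and the pressure, for data which need not be solenoidal.

\begin{proposition}\label{prop:smooth}
Let $\Omega$ be smooth, $\lambda\in\Sigma_\tau$ and $\|g\|_\infty\le1$. Write $\QQ g=\nabla\phi$ with $\int\phi=0$. Then $v=S(\lambda)g$ and $p=\Pi v$ satisfy
\[
\|\nabla v\|_\infty\lesssim|\lambda|^{-3/8},\qquad\|p-\phi\|_\infty\lesssim|\lambda|^{-1/8},\qquad\|\phi\|_\infty\lesssim1 .
\]
\end{proposition}

\begin{proof}
Take $q=4d$ and $\beta=1/2$. As $\PP$ is bounded on $L^q$, we have $\|\phi\|_\infty+\|\nabla\phi\|_q+\|\PP g\|_q\lesssim1$. Let $(w,\varpi)$ solve the Stokes resolvent problem $\lambda w-\Delta w+\nabla\varpi=g$, $\dv w=0$, $w|_{\partial\Omega}=0$. It satisfies
\[
(1+|\lambda|)\|w\|_q+\|w\|_{W^{2,q}}+\|\nabla\varpi\|_q\lesssim1,
\]
see \cite{FS94}. By interpolation, $\|w\|_\infty\lesssim r^{7/4}$ and $\|\nabla w\|_\infty\lesssim r^{3/4}$.

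The pair $(v-w,p-\varpi)$ satisfies the assumptions of Proposition~\ref{prop:res} with $a=0$, $F=0$, $H=\eps\nabla\varpi$ and $z=\PP v-w$. Since $[H]_s\lesssim\eps s^{-1/4}$, we may take $D_0=C\eps r^{-1/4}$. Adding the bounds for $(w,\varpi)$, we find
\begin{equation}\label{eq:avg}
[v]_\eps+[\PP v]_\eps\lesssim r^{7/4},\qquad m(\eps)\lesssim r^{3/4},\qquad[\nabla p]_s\lesssim r^{1/4}s^{-1/2}\quad(\eps\le s\le r).
\end{equation}
Now $-\Delta v=g':=g-\lambda v-(1-\tau\lambda)\nabla p$. By \eqref{eq:avg} and the first estimate in Lemma~\ref{lem:small}~b), we have $\eps[g']_{\eps,6}\lesssim r^{3/4}$. The other two estimates of that lemma give
\[
\|\nabla v\|_\infty+\eps\|\nabla p\|_\infty\lesssim r^{3/4}\lesssim|\lambda|^{-3/8}.
\]

Let $\psi:=p-\phi$, so that $\nabla\psi=\Delta v+\PP(g-\lambda v)$. For $s\geq r$ we have $[\nabla v]_s+r[\PP(g-\lambda v)]_s\lesssim r^{3/4}$, and we use Proposition~\ref{prop:pressure}. For $s\le r$ we use $\osc_s\psi\lesssim s[\nabla\psi]_s$. This yields
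\[
\osc_s\psi\lesssim r^{1/4}s^{1/2}\quad(\eps\le s\le1),\qquad\osc_s\psi\lesssim r^{3/4}s/\eps+s^{3/4}\quad(s\le\eps).
\]
Since $\psi$ is continuous and has mean zero, and $\Omega$ is connected, a comparison of means gives $\|\psi\|_\infty\lesssim\sum_{k\ge0}\osc_{2^{-k}}\psi\lesssim r^{1/4}\lesssim|\lambda|^{-1/8}$.
\end{proof}

\section{The boundary layer and the error in $L^2$}\label{sec:layer}

In this section the assumptions of Theorem~\ref{thm:main} are in force, and constants may depend on $u$, $f$, $T$ and $t_*$. Since $u$ is bounded, $(u\cdot\nabla)u\in L^2(0,T;L^2)$. Hence
\begin{equation}\label{eq:reg}
\partial_tu,\ \nabla^2u,\ \nabla p\in L^2(0,T;L^2),\qquad u,p\in C^\infty(\overline\Omega\times(0,T]),
\end{equation}
see \cite[Section V.1.8]{Soh01}. No compatibility condition is needed for this.

For flat walls the layer was computed in \cite{EL95}. The following construction accounts for the curvature, and it is arranged so that the projection step holds without any error.

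\begin{lemma}\label{lem:layer}
For $t\in[t_*/4,T]$ there are smooth fields $\hat v(t)$ vanishing on $\partial\Omega$ such that
\begin{equation}\label{eq:approx}
\|\hat v-u\|_\infty+\|\PP\hat v-u\|_\infty+\|\Pi\hat v-p-L_\tau\|_\infty+\|\nabla\hat v-\nabla u-L_\tau\,\bar\nu\otimes\bar\nu\|_\infty\lesssim\tau .
\end{equation}
Moreover, if $t_{n-1},t_n\in[t_*/4,T]$ and $\hat v^n:=\hat v(t_n)$, then
\[
\varrho^n:=\frac{\hat v^n-\PP\hat v^{n-1}}\tau-\Delta\hat v^n+(\PP\hat v^{n-1}\cdot\nabla)\hat v^n-f(t_n)\qquad\text{satisfies}\quad\|\varrho^n\|_\infty\lesssim\tau .
\]
\end{lemma}

\begin{proof}
Let $\chi\in C^\infty(\overline\Omega)$ equal $1$ near $\partial\Omega$ and be supported in a collar in which $\delta$ and $x\mapsto\bar x$ are smooth. There $\nabla\delta=-\bar\nu$. Put $\gamma(x,t):=\partial_\nu p(\bar x,t)$, $k(x):=(\Delta\delta)(\bar x)$ and
\[
A:=-\chi\gamma\Big(1-\frac{(\delta+\eps)k}2\Big),\qquad b:=\eps e^{-\delta/\eps}A .
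\]
Near the boundary $\nabla\delta\cdot\nabla A=\gamma k/2$. This has two consequences. First, on $\partial\Omega$
\[
\nabla b=A\nu+\eps\nabla A,\qquad\partial_\nu b=A-\eps\gamma k/2=-\partial_\nu p .
\]
Second, $2\nabla\delta\cdot\nabla A+A\Delta\delta=O(\delta+\eps)$. All derivatives of $A$ are bounded uniformly in $\eps$, and
\[
b-\tau\Delta b=\tau e^{-\delta/\eps}\big(2\nabla\delta\cdot\nabla A+A\Delta\delta-\eps\Delta A\big).
\]
We conclude that
\begin{equation}\label{eq:helm}
\|\nabla(b-\tau\Delta b)\|_\infty\lesssim\tau .
\end{equation}
Direct differentiation also shows that
\begin{equation}\label{eq:b}
\begin{gathered}
b=L_\tau+O(\tau),\qquad\tau\nabla^2b=L_\tau\,\bar\nu\otimes\bar\nu+O(\tau),\\
\textstyle\int_\Omega b=O(\tau),\qquad|\nabla b|+\delta|\nabla^2b|\lesssim1 .
\end{gathered}
\end{equation}

Let $W(t)$ be the velocity of the Stokes problem with zero force, $\dv W=\Delta p$ and $W|_{\partial\Omega}=-\nabla b$. The data are compatible because $\int_\Omega\Delta p=\int_{\partial\Omega}\partial_\nu p=-\int_{\partial\Omega}\partial_\nu b$. They are smooth in $(x,t)$ and polynomial in $\eps$. Hence all derivatives of $W$ are bounded uniformly in $\eps$. Define
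\[
\hat v:=u+\tau(\nabla b+W).
\]
This field vanishes on $\partial\Omega$. As $W-\nabla p$ is divergence free and tangential,
\[
\PP\hat v=u+\tau(W-\nabla p),\qquad\nabla\Pi\hat v=\nabla(p+b),
\]
and \eqref{eq:approx} follows from \eqref{eq:b}. By \eqref{eq:NS}, with $u$, $b$ and $W$ evaluated at $t_n$,
\begin{multline*}
\varrho^n=\Big(\frac{\PP\hat v^n-\PP\hat v^{n-1}}\tau-\partial_tu\Big)+\nabla(b-\tau\Delta b)-\tau\Delta W\\
+\big((\PP\hat v^{n-1}-u)\cdot\nabla\big)\hat v^n+\tau(u\cdot\nabla)(\nabla b+W).
\end{multline*}
Each term is $O(\tau)$. For the second this is \eqref{eq:helm}, and for the last we use $|u|\lesssim\delta$ and \eqref{eq:b}.
\end{proof}

The next lemma follows the energy and duality argument of \cite{She92,Ran92}. We include the proof because only \eqref{eq:reg} is available.

\begin{lemma}\label{lem:L2}
Let $\Lambda>0$. There are $C,\tau_0>0$ such that, if $\tau\le\tau_0$, $t_N\le T$ and $\|u^j\|_\infty\le\Lambda$ for $0\le j<N$, then
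\[
\tau\sum_{n=1}^N\|v^n-u(t_n)\|_2^2\le C\tau^2 .
\]
\end{lemma}

\begin{proof}
Denote the mean over $I_n:=(t_{n-1},t_n)$ by $\langle\cdot\rangle_n$. Put $e^0:=0$ and
\[
e^n:=v^n-u(t_n),\qquad\sigma^n:=u(t_n)-\langle u\rangle_n,\qquad\omega_n:=\tau+\int_{I_n}\|\partial_tu\|_2\,dt .
\]
Subtracting the mean of \eqref{eq:NS} from \eqref{eq:scheme} gives
\begin{equation}\label{eq:errL2}
\frac{e^n-\PP e^{n-1}}\tau-\Delta e^n=\nabla\langle p\rangle_n+\Delta\sigma^n+\dv G^n .
\end{equation}
Here $G^n$ is the sum of $\langle u\otimes u\rangle_n-v^n\otimes u^{n-1}$ and a primitive of $f(t_n)-\langle f\rangle_n$. Since $u$ and $u^{n-1}$ are bounded,
\[
\|G^n\|_2\lesssim\|e^n\|_2+\|\PP e^{n-1}\|_2+\omega_n .
\]
Moreover $\|\sigma^n\|_2\le\omega_n$ and $\tau\sum_n\omega_n^2\lesssim\tau^2$. With $\tilde u:=u-\langle u\rangle_n$ we also have
\[
\|\nabla\sigma^n\|_2^2\le\int_{I_n}\big(\tau^{-1}\|\tilde u\|_2+2\|\partial_tu\|_2\big)\|\Delta\tilde u\|_2\,dt\lesssim\int_{I_n}\big(\|\partial_tu\|_2^2+\|\Delta u\|_2^2\big)\,dt .
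\]
Testing \eqref{eq:errL2} with $2\tau e^n$, we obtain
\[
\|\PP e^n\|_2^2-\|\PP e^{n-1}\|_2^2+\tfrac12\|\QQ e^n\|_2^2\le2\tau^2\|\nabla\langle p\rangle_n\|_2^2+C\tau\big(\|\nabla\sigma^n\|_2^2+\|G^n\|_2^2\big).
\]
For small $\tau$, Gronwall's lemma yields $\sum_{n\le N}\|\QQ e^n\|_2^2\lesssim\tau$.

Next let $w^n\in H^1_0$ solve $-\Delta w^n+\nabla\varpi^n=\PP e^n$, $\dv w^n=0$. Then $\|w^n\|_{H^2}+\|\nabla\varpi^n\|_2\lesssim\|\PP e^n\|_2$ and
\begin{align*}
\int(e^n-\PP e^{n-1})\cdot w^n&=\int\nabla(w^n-w^{n-1}):\nabla w^n,\\
\int\nabla e^n:\nabla w^n&=\|\PP e^n\|_2^2-\int\QQ e^n\cdot\nabla\varpi^n .
\end{align*}
Testing \eqref{eq:errL2} with $2\tau w^n$ therefore gives
\begin{multline*}
\|\nabla w^n\|_2^2-\|\nabla w^{n-1}\|_2^2+\tau\|\PP e^n\|_2^2\\
\le\tfrac\tau2\|\PP e^{n-1}\|_2^2+C\tau\big(\|\nabla w^n\|_2^2+\|\QQ e^n\|_2^2+\omega_n^2\big).
\end{multline*}
A second application of Gronwall's lemma shows that $\tau\sum_{n\le N}\|\PP e^n\|_2^2\lesssim\tau^2$.
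\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
For $|\xi|<1$ and $\lambda=(1-\xi)/\tau$ we have
\[
\sum_{n\ge1}\xi^{n-1}E_n=(1-\tau\Delta-\xi\PP)^{-1}=\tau^{-1}S(\lambda).
\]
The right-hand side is holomorphic in $\xi\in\C\setminus[1,\infty)$. Hence
\[
E_n=\frac1{2\pi i\tau}\int_{\Gamma_n}\xi^{-n}S\Big(\frac{1-\xi}\tau\Big)\,d\xi ,
\]
where $\Gamma_n$ is the boundary of $\{\xi:|\xi|<2,\ |\xi-1|>\frac1{2n},\ |\arg(\xi-1)|>\pi/4\}$. On $\Gamma_n$ we have $\lambda\in\Sigma_\tau$ and $|\xi|\ge1/2$. Furthermore, $|\xi|^{-n}\le2$ on the small arc, $|\xi|^{-n}\le e^{-cn|\xi-1|}$ on the two segments, and $|\xi|^{-n}=2^{-n}$ on the large arc. Thus
\[
\frac1\tau\int_{\Gamma_n}|\xi|^{-n}|\lambda|^{-\mu}\,|d\xi|\lesssim t_n^{\mu-1},\qquad0\le\mu\le1 .
\]
Assertions a) and b) now follow from Corollary~\ref{cor:res}. For $E_{n+1}-E_n$ the integrand carries the additional factor $\tau\lambda/\xi$, which leads to the bound $C\tau t_n^{-1}=C/n$. Assertion c) follows from Proposition~\ref{prop:smooth}, because the term $\phi$ does not depend on $\xi$ and contributes $\tau^{-1}\phi$ for $n=1$ and zero for $n\geq2$.
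\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Write $f(t_j)=\dv F^j$ with $\|F^j\|_\infty\lesssim K^2$. Put $y_0:=[a]_\eps$, $y_n:=\mathcal N(v^n)$, $w_n:=\|v^n\|_\infty$ and $\mu:=Kt_n^{1/2}\ge K\eps$. The convective term equals $\dv(v^j\otimes u^{j-1})$, and $[v^j\otimes u^{j-1}]_\eps\le y_{j-1}w_j$. By \eqref{eq:duhamel}, Theorem~\ref{thm:linear}~b) and Lemma~\ref{lem:small}~a), there is $C_1\ge1$ such that $y_0\le C_1K$ and
\begin{align*}
y_n&\le C_1K+C_1t_n^{1/2}\Big(K^2+\max_{1\le j\le n}y_{j-1}w_j\Big),\\
w_n&\le C_1\big(y_n+y_{n-1}+\eps K^2+\eps y_{n-1}w_n\big).
\end{align*}
Assume that $y_j\le2C_1K$ and $w_j\le4C_1^2K$ for $1\le j<n$, and let $w:=\max(4C_1^2K,w_n)$, which is finite. Then
\[
y_n\le C_1K+C\mu w,\qquad w_n\le3C_1^2K+C\mu w\le(\tfrac34+C\mu)w .
\]
If $\mu^2\le c_0$ with $c_0$ small, this forces $w_n\le4C_1^2K$ and then $y_n\le2C_1K$. The first claim follows by induction.

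Let $\Omega$ be smooth. For the pair $(v^n,p^n)$ we have $\eps m(\eps)\le y_n\lesssim K$. So the first estimate in Lemma~\ref{lem:small}~b) gives $[u^n]_{\eps,6}\lesssim K$, and this holds also for $n=0$. We apply the second estimate with $g=(u^{n-1}-v^n)/\tau$ and $F=F^n-v^n\otimes u^{n-1}$. It gives $\tau\|\nabla p^n\|_\infty\lesssim K+\eps K^2\lesssim K$, and hence $\|u^n\|_\infty\lesssim K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1:} \textit{Reduction.} Let $K:=1+\|a\|_\infty+\sup_t\|f(t)\|_\infty^{1/2}$ and
\[
\Lambda:=K+C_0K+\sup_t\|u(t)\|_\infty .
\]
We may decrease $t_*$ so that $t_*\le c_0K^{-2}$. By Theorem~\ref{thm:stab}, $\|u^j\|_\infty\le\Lambda$ whenever $t_j\le t_*$. It suffices to prove (i)--(iii) for $n=N$, with $C$ and $\tau_0$ independent of $N$, under the assumption that
\[
t_*\le t_N\le T\qquad\text{and}\qquad\|u^j\|_\infty\le\Lambda\quad\text{for }0\le j<N .
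\]
Indeed, (i) then gives $\|u^N\|_\infty\le\Lambda$ for small $\tau$, and the theorem follows by induction on $N$. Constants may now depend on $u,f,T,t_*$.

\textbf{Step 2:} \textit{The weighted error equation.} Choose $n_0$ with $t_*/4\le t_{n_0}\le t_*/2$. For $n_0\le n\le N$ put $s_n:=t_n-t_{n_0}$ and $e^n:=v^n-\hat v^n$, with $\hat v$ from Lemma~\ref{lem:layer}. Since $u^{n-1}$ is bounded, $e^n\in W^{1,\infty}$ by elliptic regularity. By Lemma~\ref{lem:L2} and \eqref{eq:approx},
\begin{equation}\label{eq:eL2}
\tau\sum_{n=n_0}^N\|e^n\|_2^2\lesssim\tau^2 .
\end{equation}
As $\PP$ is bounded on $W^{1,6}$, the Gagliardo--Nirenberg inequality gives
\begin{equation}\label{eq:GN}
\|\PP e^n\|_\infty\lesssim\|\nabla e^n\|_\infty^{3/4}\|e^n\|_2^{1/4}\lesssim\|\nabla e^n\|_\infty .
\end{equation}
For $n>n_0$ we have
\[
\frac{e^n-\PP e^{n-1}}\tau-\Delta e^n=h^n:=-\varrho^n-(u^{n-1}\cdot\nabla)e^n-(\PP e^{n-1}\cdot\nabla)\hat v^n .
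\]
Let $k\in\{4,5\}$. The sequence $s_n^ke^n$ vanishes at $n=n_0$, so that \eqref{eq:duhamel} yields
\begin{equation}\label{eq:weighted}
s_n^ke^n=\tau\sum_{j=n_0+1}^nE_{n+1-j}\,h_k^j,\qquad h_k^j:=s_j^kh^j+\frac{s_j^k-s_{j-1}^k}\tau\,\PP e^{j-1}.
\end{equation}
By Lemma~\ref{lem:layer},
\begin{equation}\label{eq:h}
\|h_k^j\|_\infty\lesssim\tau+s_j^k\|\nabla e^j\|_\infty+s_{j-1}^{k-1}\|\PP e^{j-1}\|_\infty .
\end{equation}
Here we used $s_j\le2s_{j-1}$ for $j\ge n_0+2$, and $\tau^{k-1}\|\PP e^{n_0}\|_\infty\lesssim\tau$ for $j=n_0+1$.

\textbf{Step 3:} \textit{The velocity.} Let $Z_n:=s_n^4\|\nabla e^n\|_\infty$ and $Z:=\max_{n_0\le n\le N}Z_n$. From \eqref{eq:GN}--\eqref{eq:h} with $k=4$ and Theorem~\ref{thm:linear}~c) we get
\[
Z_n\lesssim\tau\sum_{j=n_0+1}^nt_{n+1-j}^{-5/8}\big(\tau+Z_j+Z^{3/4}\|e^{j-1}\|_2^{1/4}\big).
\]
To the last term we apply H\"older's inequality with the exponents $8/7$ and $8$, together with \eqref{eq:eL2}. Since $\frac58\cdot\frac87<1$, this gives
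\[
Z_n\lesssim\tau+Z^{3/4}\tau^{1/4}+\tau\sum_{j=n_0+1}^nt_{n+1-j}^{-5/8}Z_j .
\]
Multiply by $e^{-\omega t_n}$ and take the maximum over $n$. Because $\tau\sum_{i\ge1}t_i^{-5/8}e^{-\omega t_{i-1}}\lesssim\tau^{3/8}+\omega^{-3/8}$, the sum is absorbed if $\omega$ is large and $\tau$ is small. Hence $Z\lesssim\tau+Z^{3/4}\tau^{1/4}$, that is, $Z\lesssim\tau$. As $s_N\ge t_*/2$, we conclude with \eqref{eq:GN} that
\[
\|e^N\|_\infty+\|\PP e^N\|_\infty+\|\nabla e^N\|_\infty\lesssim\tau .
\]
Together with \eqref{eq:approx} this proves (i) and (iii).

\textbf{Step 4:} \textit{The pressure.} By Step 3, \eqref{eq:GN} and \eqref{eq:h}, we have $\|h_5^j\|_\infty\lesssim\tau$ for all $j$. Applying $\Pi$ to \eqref{eq:weighted} with $k=5$ and using Theorem~\ref{thm:linear}~c), we find
\[
s_N^5\|p^N-\Pi\hat v^N\|_\infty\lesssim\Big(1+\tau\sum_{i=1}^Nt_i^{-7/8}\Big)\tau\lesssim\tau .
\]
Together with \eqref{eq:approx} this proves (ii).
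\end{proof}

\end{document}
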